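\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\one}{{\bf 1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\noindent{\bf Proof#1.}}
\newcommand{\qed}{$\Box$\medskip}

\begin{document}
\title{Large time behavior of solutions of the heat equation\\ with an arbitrary polynomial Gibbs weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L=-\Delta+V$ be the Schr\"odinger operator with positive harmonic function $U=W^{\kappa/2}e^{-\Phi/2}$, on $\R^N$ or on a real algebraic manifold. Here $W>0$ and $\Phi$ are arbitrary polynomials and $\Phi$ is bounded below. We prove that every solution $e^{-tL}\varphi$ with $\varphi\in L^1(U\,dx)$ is asymptotic to a finite sum of Gaussians, carried by disjoint regions with their own effective dimensions. In every critical case we also obtain the exact asymptotics of the fundamental solution. No symmetry or nondegeneracy is assumed.
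\end{abstract}

\section{Introduction}
Let $L:=-\Delta+V$ be a nonnegative Schr\"odinger operator on $M=\R^N$, or on an $N$-dimensional submanifold $M\subset\R^n$, and let $U>0$ solve $LU=0$. This paper concerns the large time behavior of $e^{-tL}\varphi$ and of the fundamental solution $p(x,y,t)$. Put
$$
Z(t):=\int_M U(x)^2e^{-\frac{|x|^2}{4t}}\,dx .
$$
Ishige and Mukai \cite[Theorem~1.4, Corollary~1.1]{IM} determined this behavior for radial inverse square potentials. They distinguish three cases. Evaluating $Z$ shows that all three can be written as
\begin{equation}\label{law}
e^{-tL}\varphi\approx\Big(\int_M\varphi U\,dx\Big)\frac{Ue^{-|x|^2/4t}}{Z(t)},
\qquad p(x,y,t)\sim\frac{U(x)U(y)}{Z(t)} .
\end{equation}
Their proof separates variables and compares $L$ with a radial Laplacian in an effective dimension $d$. Formula \eqref{law} makes sense without any symmetry, and it is natural to ask how generally it holds.

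For general operators the value of $\lim p(x,y,t)$ is known \cite{Pi}. Gaussian asymptotics have been proved for radial potentials \cite{VZ,IM,BDS}, in exterior domains \cite{CGQ}, and under nonnegative Ricci curvature with maximal volume growth \cite{Li}. Under two-sided Gaussian bounds, integrable solutions approach a multiple of the heat kernel \cite{GPZ}. On connected sums of such manifolds there are two-sided estimates \cite{GS,GIS}. In physics, \eqref{law} appears in one dimension as the non-normalizable Boltzmann--Gibbs state \cite{AKB}. The quantitative results all prescribe the geometry at infinity or assume heat kernel bounds there.

We assume only that the data are algebraic:
$$
(U)\quad\left\{
\begin{array}{ll}
{\rm(i)} & \mbox{$M$ is a noncompact connected component of a nonsingular}\\
 & \mbox{real algebraic subset of $\R^n$, with the induced metric};\\[2pt]
{\rm(ii)} & \mbox{$U^2=W^\kappa e^{-\Phi}$ and $V=\Delta U/U$, where $\kappa\in\R$ and $W$, $\Phi$ are}\\
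 & \mbox{polynomials with $W>0$ on $M$ and $\inf_M\Phi>-\infty$}.
\end{array}\right.
$$
This includes the Laplacian of every such manifold. It also includes the Witten Laplacian $-\Delta+\frac14|\nabla\Phi|^2-\frac12\Delta\Phi$ of every polynomial bounded below (see \cite{HN}). The potential $V$ may be unbounded above and below. The function $\Phi$ may have many singular valleys running to infinity and exchanging heat, so that volume doubling and the Harnack inequality fail. The related low temperature problem is studied in \cite{La}, where a candidate limit is derived.

\subsection{Asymptotic profiles}
The first formula of \eqref{law} holds for all these operators, once $M$ is divided into finitely many regions.

\begin{theorem}\label{T1}
Assume $(U)$. The space of solutions of $Lv=0$ with $v/U$ bounded is finite dimensional. It has a basis of positive functions $U_1,\dots,U_\ell$ with $\sum U_i=U$ and the following properties, where $\Omega_i:=\{U_i>U/2\}$.
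\begin{itemize}
\item[{\rm(a)}] There are $C_i>0$, $0\le d_i\in{\bf Q}+\kappa{\bf Q}$ and integers $b_i\ge0$ such that
$$
Z^i(t):=\int_{\Omega_i}U^2e^{-\frac{|x|^2}{4t}}\,dx\sim C_i\,t^{d_i/2}(\log t)^{b_i}\quad\mbox{as }t\to\infty .
$$
\item[{\rm(b)}] For every $\varphi\in L^1(M,U\,dx)$,
$$
\lim_{t\to\infty}\bigg\|e^{-tL}\varphi-\sum_{i=1}^\ell\Big(\int_M\varphi U_i\,dx\Big)
\frac{\one_{\Omega_i}Ue^{-|x|^2/4t}}{Z^i(t)}\bigg\|_{L^1(M,U\,dx)}=0 .
$$
\end{itemize}
\end{theorem}

Set $d\mu:=U^2dx$ and $h_i:=U_i/U$. Let $X_t$ be the diffusion generated by $U^{-2}{\rm div}(U^2\nabla\,\cdot\,)$. For $M=\R^N$ and $\kappa=0$ it is the Langevin diffusion $dX=-\nabla\Phi(X)\,dt+\sqrt2\,dB$.

\begin{corollary}\label{C1}
Assume $(U)$ and let $X_0=x$. The total variation distance between the law of $X_t$ and
$$
\sum_{i=1}^\ell\frac{h_i(x)}{Z^i(t)}\one_{\Omega_i}(y)\,e^{-|y|^2/4t}\,d\mu(y)
$$
tends to $0$. In particular, $|X_t|^2/4t$ converges in law to $\sum_ih_i(x)\,{\rm Gamma}(d_i/2)$, where ${\rm Gamma}(0):=\delta_0$.
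\end{corollary}

This is a central limit theorem in total variation for Brownian motion on any real algebraic manifold and for any polynomial Langevin diffusion with $\Phi$ bounded below.

Several regions can occur even on $\R^N$. Take $\Phi=(1+|x'|^2)(x_N^2-1)^2$ with $x=(x',x_N)$, $N\ge5$ and $\kappa=0$. The diffusion is transient by Theorem~\ref{T2} below, and the slab $\{|x_N|\le1/2\}$ has finite capacity. So with positive probability $X_t$ stays on one side of the slab, and $\ell\ge2$ by symmetry.

\subsection{The critical case}
We shall see that $Z(t)\sim Ct^{d/2}(\log t)^b$ for some $C>0$, $d\ge0$ and integer $b\ge0$. Recall that $L$ is critical if and only if $X_t$ is recurrent.

\begin{theorem}\label{T2}
Assume $(U)$. The operator $L$ is critical exactly when $d<2$, or $d=2$ and $b\le1$. In all these cases
$$
\lim_{t\to\infty}Z(t)\,p(x,y,t)=U(x)U(y)\quad\mbox{locally uniformly on }M\times M .
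$$
\end{theorem}

The borderline $d=0$, which is excluded in \cite{IM}, is covered. For example, $\Phi=x_1^2x_2^2$ on $\R^2$ gives
$$
V=(x_1^2x_2^2-1)|x|^2,\qquad p(x,y,t)\sim\frac{U(x)U(y)}{2\sqrt\pi\,\log t}.
$$

Criticality cannot be dropped from Theorem~\ref{T2}, because a thin end which retains no mass can dominate the pointwise decay. For $N\ge6$, the hypersurface $x_{N+1}=r-1/r$, $r=x_1^2+\dots+x_N^2-1>0$, has one cylindrical and one paraboloidal end. With $U=1$ one has $Z\asymp t^{(N+1)/4}$, whereas $p\asymp t^{-3/2}$ by \cite{GS}. We do not determine the pointwise decay in the subcritical case, and we obtain no rates of convergence.

Condition $(U)$ is used only through Lemma~\ref{chart}. Apart from the arithmetic of the exponents, that lemma also holds for the potentials in cases (S) and (C) of \cite{IM} that are smooth on $\R^N$ (see \cite[Lemma~2.4]{IM}).

The proofs never estimate the rates at which the valleys exchange heat. Resolution of singularities provides approximate dilation fields. With these we show that the entropy divided by $\log t$ is almost monotone, which makes solutions Gaussian on each chart along a sequence of times. An $L^1$ comparison principle then extends this to all times. The effective dimension and the weighted energy of Section~5 come from \cite{IM}. Resolution is a classical tool for asymptotics of integrals \cite{At}, and is used in \cite{La}. Entropy arguments for heat kernels and harmonic functions go back to \cite{Na,Ka}.

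Section~2 constructs coordinates at infinity and proves the basic inequalities. Section~3 contains the entropy estimate and the comparison principle. Theorem~\ref{T1} and Corollary~\ref{C1} are proved in Section~4, and Theorem~\ref{T2} in Section~5.

\section{Preliminaries}
Integrals and norms are taken with respect to $\mu$ unless another measure is shown. We write $f\lesssim f'$ if $f\le Cf'$, and $f\asymp f'$ if also $f'\lesssim f$. Set
$$
\rho:=(1+|x|^2)^{1/2},\qquad g=g_t:=e^{-\rho^2/4t},\qquad\sigma:=\log t .
$$
Then $|\nabla\rho|\le1$. We use $g$ in place of $e^{-|x|^2/4t}$, which does not affect the statements. For a vector $s$ with nonnegative entries, $|s|$ is the sum of the entries and $|s|_S:=\sum_{j\in S}s_j$.

\subsection{Coordinates at infinity}
\begin{lemma}\label{chart}
There are $\delta\in(0,1]$, open sets $Q_0,\dots,Q_K\subset M$ and a smooth partition of unity $\{\chi_\alpha\}$ with $\chi_\alpha=0$ outside $Q_\alpha$, such that $\int_{Q_0}\rho^j<\infty$ for all $j$. Each $Q_\alpha$ with $\alpha\ge1$ has coordinates $(s,z)\in(0,\infty)^k\times(-1,1)^{N-k}$ with the following properties, where $\partial_j:=\partial/\partial s_j$ and all data depend on $\alpha$.
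\begin{itemize}
\item[{\rm(i)}] $\rho=ce^{|s|}$ and $d\mu=\omega\exp(a\cdot s-c'e^{q\cdot s})\,ds\,dz$. Here $c\ge1$, $c'>0$, $a_j\in{\bf Q}+\kappa{\bf Q}$, $q_j\ge0$, and $I:=\{j:q_j=0\}$ is not empty.
\item[{\rm(ii)}] $\omega\asymp1$ and $|\partial_j\omega|+|\partial_j\chi_\alpha|\lesssim e^{-\delta s_j}$. Moreover $\chi_\alpha=0$ outside $Q'_\alpha:=\{\min s_j\ge\delta\}$, and $\chi_\alpha\gtrsim1$ when $\min s_j$ is large and $z$ is small.
\item[{\rm(iii)}] In the metric of $M$, $|\partial_j-\rho\nabla\rho|\lesssim\rho e^{-\delta s_j}$ and $|\partial/\partial z_l|\lesssim\rho$.
\end{itemize}
\end{lemma}
\pf{} We may assume $\Phi\ge1$. The square of the volume element of $M$ is the algebraic form $\sum(dx_{i_1}\wedge\dots\wedge dx_{i_N})^{\otimes2}$. From the Zariski closure of $M$ remove the singular locus and the zeros of this form, of $\rho^2$, of $W$ and of $\Phi$. This leaves a smooth variety $O$ over $\R$, and $M$ is a component of $O(\R)$. By Hironaka's theorem \cite{Hi}, $O$ is the complement of a simple normal crossings divisor in a smooth projective variety $Y$ over $\R$.

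Let $\overline M$ be the closure of $M$ in the compact manifold $Y(\R)$. At a point of $\overline M\setminus M$ choose analytic coordinates $(y,z)$ in which the divisor is $y_1\cdots y_k=0$. Locally $M$ is a union of orthants. Consider one of them, say $\{y_j>0\mbox{ for all }j\}$. There $\rho$, $W$, $\Phi$ and the volume density are monomials in $y$ times positive analytic units. Write $\rho\asymp y^{-m}$ and $\Phi\asymp y^{-q'}$, so that $q'_j\ge0$. We have $m_j>0$ because $M$ is closed in $\R^n$, and $m_j$ is an integer because $\rho^2$ is a sum of squares. The map $\Theta:=x/\rho$ is bounded and has a monomial denominator, so it is analytic up to $y=0$.

If all $q'_j>0$, then $\Phi\gtrsim\rho^\epsilon$ for some $\epsilon>0$, and we put the orthant into $Q_0$. Otherwise let $q'_1=0$. If $q'=0$, then $e^{-\Phi}$ is a unit. If some $q'_j>0$, multiply $y_j$ by a unit so that $\Phi=y^{-q'}$. In both cases multiply $y_1$ by a unit so that $\rho=y^{-m}$; this preserves the formula for $\Phi$. Restrict to a small box, rescale $z$, and put $y_j=\epsilon e^{-s_j/m_j}$. This gives (i).

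Cover $\overline M\setminus M$ by finitely many boxes, and add a relatively compact open subset of $M$ to $Q_0$. Take a subordinate partition of unity which is smooth on $Y(\R)$, with each function positive at the center of its box, and restrict it to the orthants. Since $\partial_j=-m_j^{-1}y_j\partial_{y_j}$, (ii) holds. Finally $\partial_jx=x+\rho\,\partial_j\Theta$ and $\partial_{z_l}x=\rho\,\partial_{z_l}\Theta$. The tangential part of $x$ is $\rho\nabla\rho$, so (iii) follows. \qed

For $\alpha\ge1$ define
$$
d_\alpha:=\max\{0,\max_{j\in I}a_j\},\quad J:=\{j\in I:a_j=d_\alpha\},\quad
b_\alpha:=\begin{cases}\#J-1&\mbox{if }d_\alpha>0,\\ \#J&\mbox{if }d_\alpha=0.\end{cases}
$$
Write $\xi=(s_j)_{j\in J}$ and $\eta=(s_j)_{j\notin J}$. Then
\begin{equation}\label{mu}
d\mu=\omega\rho^{d_\alpha}\,d\xi\,d\gamma(\eta)\,dz,\qquad
d\gamma:=c^{-d_\alpha}\exp\Big(\sum_{j\notin J}(a_j-d_\alpha)s_j-c'e^{q\cdot s}\Big)d\eta .
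\end{equation}
The measure $\gamma$ is log-concave, and $\int e^{\epsilon|\eta|}d\gamma<\infty$ for some $\epsilon>0$. By (ii), $\chi_\alpha\omega$ converges uniformly to a function $\omega_\alpha(\eta,z)$ as $\min\xi_j\to\infty$, and $c_\alpha:=\int\omega_\alpha\,d\gamma\,dz>0$. Integrating first in $\xi$ and using dominated convergence, we get for large $R$ and $t$
\begin{equation}\label{vol}
\begin{split}
&\mu(Q_\alpha\cap\{\rho<R\})\asymp R^{d_\alpha}(\log R)^{b_\alpha},\\
&Z_\alpha(t):=\int_{Q_\alpha}g\asymp\int\chi_\alpha g\sim{\rm const}\cdot t^{d_\alpha/2}\sigma^{b_\alpha}.
\end{split}
\end{equation}
Hence $Z(t)\sim Ct^{d/2}\sigma^b$, where $(d,b)$ is the lexicographic maximum of $(0,0)$ and the pairs $(d_\alpha,b_\alpha)$. We call $Q_\alpha$ a \emph{top chart} if $(d_\alpha,b_\alpha)=(d,b)$.

\subsection{Preliminary lemmas}
In this subsection $\phi$ is locally Lipschitz and $\int(\phi^2+|\nabla\phi|^2)g_t<\infty$. We put $\av\phi_{\alpha,t}:=Z_\alpha(t)^{-1}\int_{Q_\alpha}\phi g_t$. We use two known inequalities.
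\begin{itemize}
\item On a bounded Lipschitz domain $\Sigma$, the variance of $f$ is at most $C_\Sigma$ times the mean of ${\rm dist}(\cdot,\partial\Sigma)^2|\nabla f|^2$ \cite{BS}. The constant is invariant under dilations.
\item A log-concave probability measure satisfies the Poincar\'e inequality with constant at most a universal multiple of its second moment \cite{Bo}.
\end{itemize}

\begin{lemma}\label{poin}
For $\alpha\ge1$ and $t\ge1$,
\begin{align}
\int_{Q_\alpha}\frac{\rho^2}{t}\phi^2g&\lesssim\int_{Q_\alpha}(\phi^2+t|\nabla\phi|^2)g,\label{unc}\\
\int_{Q_\alpha}\Big(1+\frac{\rho^2}t\Big)|\phi-\av\phi_{\alpha,t}|^2g&\lesssim t\int_{Q_\alpha}|\nabla\phi|^2g.\label{P}
\end{align}
\end{lemma}
\pf{} We may replace $\omega$ by $1$. The field $Y:=(1+|s|)^{-1}\sum s_j\partial_j$ is tangent to the boundary of the chart. It satisfies $|Y|\lesssim\rho$, ${\rm div}_\mu Y\le C$ and $Y\rho=\rho|s|/(1+|s|)$. If $\phi$ vanishes for large $\rho$, then $\int_{Q_\alpha}{\rm div}_\mu(\phi^2gY)=0$ gives
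$$
\int_{Q_\alpha}\frac{|s|}{1+|s|}\frac{\rho^2}{2t}\phi^2g\lesssim\int_{Q_\alpha}(\phi^2+\rho|\phi||\nabla\phi|)g .
$$
Since $\rho\lesssim1$ where $|s|\le1$, Young's inequality yields \eqref{unc}. The general case follows by a cutoff.

Next we prove that on $Q(R):=Q_\alpha\cap\{\rho<R\}$, with $T:=\log(R/c)\ge1$,
\begin{equation}\label{ball}
\inf_{\lambda\in\R}\int_{Q(R)}|\phi-\lambda|^2\lesssim R^2\int_{Q(R)}|\nabla\phi|^2 .
\end{equation}
Introduce $s_0:=T-|s|$ and put $\partial_0:=0$. Then $(s_0,\dots,s_k)$ ranges over a simplex whose edge directions are $\partial_i-\partial_j$. Since $\rho=Re^{-s_0}$, Lemma~\ref{chart}(iii) gives
\begin{equation}\label{fast}
e^{\delta\min\{s_i,s_j\}}|(\partial_i-\partial_j)\phi|+|\nabla_z\phi|\lesssim R|\nabla\phi|,\qquad0\le i,j\le k .
\end{equation}
For this step only, adjoin $s_0$ to $\xi$ if $d_\alpha=0$. If $d_\alpha>0$, adjoin it to $\eta$ and multiply $\gamma$ by $e^{-d_\alpha s_0}ds_0$.

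Under the normalized measure on $Q(R)$, and given $(\eta,z)$, the variable $\xi$ is uniform on the $b_\alpha$-dimensional simplex $\Sigma=\{|\xi|=T-|\eta|\}$. We have ${\rm dist}(\xi,\partial\Sigma)\lesssim\min\xi_j$. By \cite{BS} and \eqref{fast}, the conditional variance of $\phi$ is at most a constant times the conditional mean of $R^2|\nabla\phi|^2$.

Let $m(\eta,z)$ be the conditional mean of $\phi$. Rescaling $\Sigma$ to a fixed simplex shows that $\partial m/\partial\eta_j$ is the conditional mean of $\sum_i(\xi_i/|\xi|)(\partial_j-\partial_i)\phi$. Thus $|\nabla m|^2$ obeys the same bound as the conditional variance. The law of $(\eta,z)$ is proportional to $(1-|\eta|/T)^{b_\alpha}\one_{\{|\eta|<T\}}\,d\gamma\,dz$. It is log-concave, with second moment bounded uniformly in $T\ge1$. So \cite{Bo} bounds the variance of $m$, and \eqref{ball} follows.

Now take $R=R_0\sqrt t$ and the minimizing $\lambda$ in \eqref{ball}. By \eqref{unc},
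$$
\int_{Q_\alpha}|\phi-\lambda|^2g\le C(R_0)\,t\int_{Q_\alpha}|\nabla\phi|^2g+CR_0^{-2}\int_{Q_\alpha}|\phi-\lambda|^2g .
$$
For large $R_0$ the last term is absorbed. Using \eqref{unc} once more gives \eqref{P}. \qed

\begin{lemma}\label{res}
Let $0\le\psi\in C_0^\infty(M)$ with $\int\psi=1$. For $\alpha\ge1$ and $t\ge2$,
$$
\Big|\av\phi_{\alpha,t}-\int\psi\phi\Big|^2\lesssim r_\alpha(t)\int|\nabla\phi|^2g_t,\qquad
r_\alpha(t):=\begin{cases}t/Z_\alpha(t)&\mbox{if }d_\alpha<2,\\ \sigma^2&\mbox{if }d_\alpha\ge2.\end{cases}
$$
\end{lemma}
\pf{} Put $E:=\int|\nabla\phi|^2g_t$. The function $g_\tau$ increases with $\tau$. So for $1\le\tau'\le\tau\le\min\{2\tau',t\}$, \eqref{P} gives
$$
|\av\phi_{\alpha,\tau'}-\av\phi_{\alpha,\tau}|\lesssim(\tau E/Z_\alpha(\tau))^{1/2}.
$$
Also $|\av\phi_{\alpha,1}-\int\psi\phi|\lesssim E^{1/2}$, by \eqref{P} and the Poincar\'e inequality on a smooth bounded domain which contains ${\rm supp}\,\psi$ and meets $Q_\alpha$. Sum over dyadic $\tau$ and use \eqref{vol}. \qed

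Given $d_*\ge0$ and an integer $b_*\ge0$, set
\begin{equation}\label{gauge}
\theta(t):=t^{-d_*/2}\sigma^{-b_*},\qquad G:=\theta g,\qquad\tilde G:=(1+\rho^2/t)G,
\end{equation}
$$
D(\phi):=t\int|\nabla\phi|^2G,\qquad B_\alpha(f):=2t\int\chi_\alpha(f\,\partial_tG+\nabla f\cdot\nabla G).
$$
The sum of the $B_\alpha$ measures the failure of $G$ to solve the heat equation. For nonempty $S\subset I$ put
$$
A_S:=\frac1{|s|_S}\sum_{j\in S}a_js_j,\qquad
\epsilon_S:=\frac1{|s|_S}\sum_{j\in S}s_je^{-\delta s_j}\lesssim\min\Big\{1,\frac1{|s|_S}\Big\}.
$$

\begin{lemma}\label{dil}
Let $\lambda>0$, $t\ge2$ and $\int\phi^2\tilde G<\infty$. For every $\alpha\ge0$,
\begin{equation}\label{triv}
|B_\alpha(\phi^2)|\le\lambda D(\phi)+C_\lambda\int_{Q_\alpha}\phi^2\tilde G .
\end{equation}
For $\alpha\ge1$ and $\emptyset\ne S\subset I$,
\begin{equation}\label{id}
\bigg|B_\alpha(\phi^2)-\int\chi_\alpha\Big(A_S+\frac{\#S-1}{|s|_S}-d_*-\frac{2b_*}\sigma\Big)\phi^2G\bigg|
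\le\lambda D(\phi)+C_\lambda\int_{Q'_\alpha}\epsilon_S\phi^2\tilde G .
\end{equation}
If $d_\alpha>0$, the function $e_\alpha:=b_\alpha\big||\xi|^{-1}-2\sigma^{-1}\big|+\epsilon_J$ is bounded on $Q'_\alpha$, is $O(1/\sigma)$ where $|\xi|\ge\sigma/4$, and satisfies
\begin{equation}\label{err}
\int_{Q'_\alpha}e_\alpha\tilde G\lesssim\sigma^{-2}\theta Z_\alpha .
\end{equation}
\end{lemma}
\pf{} We have $2t\nabla G=-G\rho\nabla\rho$ and $2t\,\partial_tG=(\rho^2/2t-d_*-2b_*/\sigma)G$. Young's inequality gives \eqref{triv}.

Consider the dilation field $Y:=|s|_S^{-1}\sum_{j\in S}s_j\partial_j$ on $Q'_\alpha$. By Lemma~\ref{chart}, and since $q_j=0$ for $j\in S$,
$$
Y\rho=\rho,\qquad|Y-\rho\nabla\rho|\lesssim\rho\epsilon_S,\qquad
{\rm div}_\mu(\chi_\alpha Y)=\chi_\alpha\Big(A_S+\frac{\#S-1}{|s|_S}\Big)+O(\epsilon_S).
$$
Write $\rho\nabla\rho=Y-(Y-\rho\nabla\rho)$ and integrate the first part by parts. The terms containing $\rho^2/2t$ cancel, and
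$$
B_\alpha(f)=\int\Big({\rm div}_\mu(\chi_\alpha Y)-\chi_\alpha\Big(d_*+\frac{2b_*}\sigma\Big)\Big)fG+\int\chi_\alpha G\,(Y-\rho\nabla\rho)\cdot\nabla f .
$$
With $f=\phi^2$ and Young's inequality this gives \eqref{id}.

The pointwise bounds on $e_\alpha$ are clear. Where $|\xi|\le\sigma/4$, either $|\eta|\ge\sigma/8$ or $\rho\lesssim t^{3/8}$. By \eqref{mu}, this region contributes $O(t^{-\epsilon})\theta Z_\alpha$ to \eqref{err}. Where $|\xi|\ge\sigma/4$,
$$
e_\alpha\lesssim\sigma^{-2}\big(1+|\eta|+|\log(\rho/\sqrt t)|\big)+\sigma^{-1}\sum_{j\in J}\xi_je^{-\delta\xi_j}.
$$
The mean of $\xi_je^{-\delta\xi_j}$ over a simplex $\{|\xi|=\tau\}$ is $O(1/\tau)$. Integration with \eqref{mu} proves \eqref{err}. \qed

\section{A priori estimates of solutions}
Let $P_tf:=U^{-1}e^{-tL}(Uf)$ be the heat semigroup of the weighted manifold $(M,\mu)$. From now on, harmonic functions are those of $(M,\mu)$. This manifold is complete and has polynomial volume growth by \eqref{vol}, so $P_t1=1$. We refer to \cite{G1} for such general facts.

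We call $u(t)=P_t\psi$ a \emph{test solution} if $0\le\psi\in C_0^\infty(M)$ and $\int\psi=1$. Grigor'yan's integral estimate (\cite{G2}, \cite[Chapter~16]{G1}) has the following consequence. If $\psi\in C_0^\infty(M)$ and $\|P_t\psi\|_2^2\le1/f(t)$ for $t>0$, where $f$ is nondecreasing and $f(2t)\lesssim f(t)$, then
\begin{equation}\label{gauss}
\int(P_t\psi)^2e^{\rho^2/3t}\lesssim1/f(t),\qquad t\ge1 .
\end{equation}
With constant $f$, this gives Gaussian decay in $L^2$ for $u$ and $\partial_tu$, and hence for $\nabla u$.

Let $G$ be as in \eqref{gauge}, $w:=u/G$, and let $\Psi$ be convex. Put $\Psi^*(w):=w\Psi'(w)-\Psi(w)$. Since $(\Psi^*)'=w\Psi''$, integration by parts gives
\begin{equation}\label{diff}
t\frac d{dt}\int\Psi(w)G=-t\int\Psi''(w)|\nabla w|^2G-\frac12\sum_{\alpha=0}^KB_\alpha(\Psi^*(w)).
\end{equation}
We use this for $\Psi=w\log w$, $(1+w^r)^{1/r}-1$ and $w^2$. It is justified by cutoffs and the decay just noted. In the first case, $u\log u$ is approximated by $(u+\epsilon)\log(u+\epsilon)-\epsilon\log\epsilon$.

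For a test solution put $\beta(t):=\int\psi u(t)=\|u(t/2)\|_2^2$. The spectral theorem gives $\|\nabla u(t)\|_2^2\le\beta(t)/t$. Assume $\mu(M)=\infty$ and apply Lemma~\ref{res} to $u(t)$ in a top chart. As $\av u_{\alpha,t}\le1/Z_\alpha$, we obtain $\beta\lesssim1/Z+(r_\alpha\beta/t)^{1/2}$. Therefore
\begin{equation}\label{beta}
\beta(t)\lesssim1/Z(t)\quad\mbox{if }d<2,\qquad\beta(t)\lesssim\sigma^2/t\quad\mbox{if }d\ge2 .
\end{equation}
In particular $\|u(t)\|_2\to0$.

\begin{proposition}\label{ent}
Assume $\mu(M)=\infty$. For any finite family of test solutions there is a sequence $t_n\to\infty$ along which each $u$ in the family satisfies
\begin{equation}\label{flat}
\int\frac{|\nabla u|^2}u\to0,\qquad\int_{Q_0}u\to0,\qquad
\int_{Q_\alpha}\Big|u-\lambda_\alpha\frac g{Z_\alpha}\Big|\to0\quad(1\le\alpha\le K),
\end{equation}
with constants $\lambda_\alpha=\lambda_\alpha(u)$.
\end{proposition}

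\begin{proposition}\label{comp}
Let $G$ be as in \eqref{gauge} with $d_*>0$, and let $A,\epsilon>0$. If $T$ is sufficiently large, then every $v_0$ with $0\le v_0\le G(T)$ and $\int v_0\le A$ satisfies
$$
\int\big(P_{t-T}v_0-G(t)\big)_+\le\epsilon\quad\mbox{for all }t\ge T .
$$
\end{proposition}

\pf{ of Proposition~\ref{ent}} Take $G=g$, $\phi=\sqrt{u/g}$ and $D=D(\phi)$. By \eqref{diff}, the entropy $H(t):=\int u\log(g/u)$ satisfies
$$
tH'=4D+\frac12\sum_\alpha B_\alpha(\phi^2).
$$
Use \eqref{triv} for $\alpha=0$ and \eqref{id} with $S=I$ for $\alpha\ge1$.

For each $R$, all powers of $\rho$ are integrable on $Q_0$ and on $\{|s|_I\le R\}$. Since $\|u\|_2\to0$, the integral of $(1+\rho^2)u$ over these sets tends to $0$. On $\{|s|_I>R\}$ we have $\epsilon_I\lesssim1/R$. Thus \eqref{unc} gives $\int_{Q'_\alpha}\epsilon_I\phi^2\tilde G=o(1)(1+D)$. The sets $\{A_I\le-1/R\}$ have finite measure, so the negative part of $A_I$ contributes $o(1)$. With the bounded function $m:=\sum_{\alpha\ge1}\chi_\alpha(A_I)_+$, we obtain
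\begin{equation}\label{H1}
tH'\ge3D+\frac12\int mu-o(1).
\end{equation}

Put $A_I:=0$ for $\alpha=0$. Jensen's inequality for the probability measure $\{\chi_\alpha u\,d\mu\}_\alpha$ on the disjoint union of the $Q_\alpha$ gives
\begin{equation}\label{H2}
H-\frac\sigma2\int mu\le\log\sum_\alpha\int_{Q_\alpha}t^{-(A_I)_+/2}g\le C\log\sigma .
\end{equation}
For the last step, note that $\exp(\sum_Ia_js_j)\le\rho^{(A_I)_+}$. The integral of $(\rho/\sqrt t)^{(A_I)_+}g$ in the variables $s_j$, $j\in I$, is $O(\sigma^k)$, and the weight in the other variables is integrable.

By \eqref{H1} and \eqref{H2},
$$
\sigma\frac d{d\sigma}\frac H\sigma\ge3D-o(1),\qquad\frac H\sigma\le C .
$$
Add these inequalities over the family. Since $\int^\infty d\sigma/\sigma=\infty$, there is a sequence $t_n\to\infty$ along which $D\to0$ for every member.

By \eqref{unc}, $\int|\nabla u|^2/u\lesssim(1+D)/t$. By \eqref{P}, $\sqrt u-\av\phi_{\alpha,t}\sqrt g\to0$ in $L^2(Q_\alpha)$ along $t_n$. Since $\av\phi_{\alpha,t}^2Z_\alpha\le1$, a subsequence satisfies \eqref{flat}. \qed

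Proposition~\ref{comp} rests on the following lemma.

\begin{lemma}\label{super}
Let $d_*>0$ and $A,\lambda>0$. For all large $t$, every $\phi$ with $0\le\phi\le1$, $\int\phi G\le A$ and $D(\phi)<\infty$ satisfies
$$
B_\alpha(\phi^2)\ge-2\lambda D(\phi)-C\sigma^{-3/2},\qquad0\le\alpha\le K,
$$
where $C$ does not depend on $\phi$ or $t$.
\end{lemma}
\pf{} For $\alpha=0$ use \eqref{triv} and $\int_{Q_0}\tilde G\lesssim\theta$. If $(d_\alpha,b_\alpha)=(d_*,b_*)$, use \eqref{id} with $S=J$, and then \eqref{err}. Here $A_J=d_*$, $\#J-1=b_*$ and $\theta Z_\alpha\asymp1$.

In the remaining charts use \eqref{id} with $S=I$. Let $E$ be the set where $|s|_I\le\sigma^{1/2}$ or $A_I\le d_*-\sigma^{-1/2}$. Estimating as in \eqref{H2}, we get
$$
\int_E\tilde G\lesssim\theta e^{C\sqrt\sigma}+\sigma^ke^{-\sqrt\sigma/2}\lesssim\sigma^{-2}.
$$
Outside $E$, the coefficient in \eqref{id} is at least $-C\sigma^{-1/2}$, and $\epsilon_I\lesssim\sigma^{-1/2}$. Hence, by \eqref{P},
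$$
B_\alpha(\phi^2)\ge-\lambda D(\phi)-C\sigma^{-1/2}\big(D(\phi)+\av\phi_{\alpha,t}^2\,\theta Z_\alpha\big)-C\sigma^{-2}.
$$
The assumptions on $\phi$ give
$$
\av\phi_{\alpha,t}^2\,\theta Z_\alpha\le\min\{\theta Z_\alpha,\,A^2/(\theta Z_\alpha)\}.
$$
This is $O(1/\sigma)$ by \eqref{vol}, because $(d_\alpha,b_\alpha)\ne(d_*,b_*)$ and $b_\alpha$, $b_*$ are integers. \qed

\pf{ of Proposition~\ref{comp}} By $L^1$ contractivity we may assume $0\not\equiv v_0\in C_0^\infty(M)$. Let $r\ge2$ and $\Psi(w):=(1+w^r)^{1/r}-1$. Then $\Psi\ge(w-1)_+$, and $\Psi\le w/r$ on $[0,1]$. Moreover
$$
\Psi^*=1-(1+w^r)^{\frac1r-1}\le\min\{1,w^r\},\qquad w^2\Psi''\le C_r\Psi^* .
$$
Put $w:=P_{t-T}v_0/G$ and $\phi:=\Psi^*(w)^{1/2}$. Then $0\le\phi\le\min\{1,w\}$, so $\int\phi G\le A$. Also $|\nabla\phi|^2\le C_r\Psi''(w)|\nabla w|^2$. By \eqref{diff} and Lemma~\ref{super} with small $\lambda$,
$$
\frac d{d\sigma}\int\Psi(w)G\le C\sigma^{-3/2}.
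$$
Therefore $\int(w-1)_+G\le A/r+C(\log T)^{-1/2}$ for all $t\ge T$. Choose first $r$ and then $T$ large. \qed

\section{Large time behavior of solutions}
In terms of $P_t$, Theorem~\ref{T1}(b) says that
\begin{equation}\label{goal}
\Big\|P_tf-\sum_i\Big(\int fh_i\Big)\frac{\one_{\Omega_i}g}{Z^i}\Big\|_1\to0\quad\mbox{for all }f\in L^1(\mu).
\end{equation}
We first show that there are only finitely many asymptotic states.

\begin{lemma}\label{finite}
Assume $\mu(M)=\infty$. The space of bounded harmonic functions has a basis of positive functions $h_1,\dots,h_\ell$ with $\sum h_i=1$ and the following property. Fix a test solution $u=P_t\psi$, and define probability densities $k_i(t):=h_iu(t)/\int h_i\psi$. Then, as $t\to\infty$,
\begin{align}
&\int(1-h_i)k_i(t)\to0,\label{conc}\\
&\Big\|P_{t-T}f-\sum_i\Big(\int fh_i\Big)k_i(t)\Big\|_1\to0\qquad(f\in L^1(\mu),\ T\ge0).\label{states}
\end{align}
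\end{lemma}
\pf{} Let ${\cal N}$ be the closed subspace of all $f\in L^1(\mu)$ with $\|P_tf\|_1\to0$. Note that $\|P_tf\|_1$ is nonincreasing. Given $K+1$ test solutions, the vectors $(\lambda_\alpha)\in\R^K$ of Proposition~\ref{ent} are linearly dependent. So a nontrivial combination of their initial data lies in ${\cal N}$. By density, ${\rm codim}\,{\cal N}\le K$.

For a probability density $v$, the Cauchy--Schwarz inequality and the spectral theorem give
$$
\|P_\tau v-v\|_1^2\le8\int\sqrt v\,(\sqrt v-P_\tau\sqrt v)\le2\tau\int\frac{|\nabla v|^2}v .
$$
By \eqref{flat} and density, $P_\tau f-f\in{\cal N}$ for all $f$ and $\tau$. Hence the annihilator of ${\cal N}$ consists of $P_\tau$-invariant functions, that is, of bounded harmonic functions. Conversely, every such function annihilates ${\cal N}$. So they form a space of dimension $\ell\le K$, and $f\in{\cal N}$ if and only if $f$ is orthogonal to all of them.

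The map $h\mapsto\lim h(X_t)$ identifies bounded harmonic functions with bounded shift invariant random variables. The invariant $\sigma$-field therefore has $\ell$ atoms $E_i$. The functions $h_i(x):={\bf P}_x(E_i)$ form a basis, and $h_i(X_t)\to\one_{E_i}$ almost surely. Starting $X$ with law $\psi\,d\mu$ gives \eqref{conc}.

Choose $f_i\in L^1(\mu)$ with $\int f_ih_j=\delta_{ij}$. By the description of ${\cal N}$, \eqref{states} holds with $P_tf_i$ in place of $k_i(t)$. Apply this to $f=h_iu(T)$. By the Markov property,
$$
\|P_{t-T}(h_iu(T))-h_iu(t)\|_1\le{\bf E}|h_i(X_T)-h_i(X_t)| .
$$
Let $t\to\infty$ and then $T\to\infty$. Since $\int h_ih_ju(T)\to\delta_{ij}\int h_i\psi$, we get $\|k_i(t)-P_tf_i\|_1\to0$. This proves \eqref{states}. \qed

\pf{ of Theorem~\ref{T1}} \emph{The case $d>0$.} Fix $i$. There is a linear combination $f_i$ of initial data of test solutions with $\int f_ih_j=\delta_{ij}$. By \eqref{states} and Proposition~\ref{ent}, and since $\int k_i=1$, there are $t_n\to\infty$, $\alpha\ge1$ and $\lambda>0$ with
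\begin{equation}\label{seed}
\int_{Q_\alpha}\Big|k_i-\lambda\frac g{Z_\alpha}\Big|\to0\quad\mbox{along }t_n .
\end{equation}
Along $t_n$ it follows that $1\lesssim\int_{Q_\alpha}k_ig\lesssim\|u\|_2Z_\alpha^{1/2}$. By \eqref{beta}, $\|u\|_2$ decays at least like a power of $t$. Hence $d_\alpha>0$.

Take $G$ with $(d_*,b_*)=(d_\alpha,b_\alpha)$, so that $G\asymp g/Z_\alpha$. Put
$$
\tilde h:=h_i\one_{\Omega_i},\qquad a(t):=\int\tilde hG(t),\qquad A:=\limsup_{t\to\infty}a(t).
$$
Since $1-\tilde h\le2(1-h_i)$, \eqref{conc} gives $\int(1-\tilde h)k_i\to0$. With \eqref{seed} this shows that $A>0$.

Let $0<A'<A$. There are arbitrarily large $T$ with $a(T)>A'$. For such $T$ put $v_0:=A'a(T)^{-1}\one_{\Omega_i}G(T)$. Then
$$
0\le v_0\le G(T),\qquad\int v_0h_i=A',\qquad\int v_0\le2A' .
$$
By \eqref{states}, $\int(A'k_i(t)-P_{t-T}v_0)_+\to0$ as $t\to\infty$. Since $T$ can be arbitrarily large, Proposition~\ref{comp} yields
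\begin{equation}\label{below}
\lim_{t\to\infty}\int\big(A'k_i(t)-G(t)\big)_+=0 .
\end{equation}
Integrating over $Q_\alpha$ at the times $t_n$ gives $A'\lambda\le\sup_n\theta(t_n)Z_\alpha(t_n)$. So $A<\infty$, and \eqref{below} holds with $A'=A$.

Multiplying by $\tilde h$, we get $\int(Ak_i-\tilde hG)_+\to0$. On the other hand, $\limsup\int(\tilde hG-Ak_i)=0$ by the definition of $A$. Hence $\|\tilde hG-Ak_i\|_1\to0$. Finally
$$
0\le\one_{\Omega_i}G-\tilde hG\le2(1-h_i)\tilde hG,
$$
and the right side tends to $0$ in $L^1$ by \eqref{conc}. Thus $\|\one_{\Omega_i}G-Ak_i\|_1\to0$. Integration gives $\theta Z^i\to A$, which is (a). It follows that $\|k_i-\one_{\Omega_i}g/Z^i\|_1\to0$, and \eqref{states} becomes \eqref{goal}.

\smallskip
\emph{The case $d=0$.} We show that every test solution satisfies
\begin{equation}\label{zero}
\|u(t)-g/Z\|_1\to0,\qquad Z(t)\beta(t)\to1 .
\end{equation}
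By density this implies \eqref{goal} with $\ell=1$ and $h_1=1$. It also implies that bounded harmonic functions are constant, and (a) follows from \eqref{vol}.

If $\mu(M)<\infty$, then $u(t)\to1/\mu(M)$ in $L^2$, and \eqref{zero} is clear. Otherwise $Z\sim C\sigma^b$ with $b\ge1$. Fix $\epsilon\in(0,1)$. By \eqref{P} and Lemma~\ref{res} at time $\epsilon t$, and by \eqref{beta},
$$
\int_{Q_\alpha}|u(t)-\beta(t)|\,g_{\epsilon t}\lesssim\big(Z_\alpha(\epsilon t)\,\epsilon t\,\|\nabla u(t)\|_2^2\big)^{1/2}\lesssim\epsilon^{1/2},\qquad\alpha\ge1 .
$$
The corresponding integral over $Q_0$ tends to $0$. Furthermore, by \eqref{gauss} and \eqref{beta},
$$
\int u(1-g_{\epsilon t})\le\|u\|_2\big(Z(t\sigma^4)-Z(\epsilon t)\big)^{1/2}+\sigma^{-2}+\int_{\{\rho>\sigma\sqrt t\}}u\to0 .
$$
Also $\beta(t)(Z(t)-Z(\epsilon t))\to0$. Letting $\epsilon\to0$ gives $\|u-\beta g\|_1\to0$, and \eqref{zero} follows. \qed

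\pf{ of Corollary~\ref{C1}} Apply \eqref{goal} to the density of $X_1$. The shift of time is harmless, since $g_t$ increases with $t$ and $Z^i(t-1)/Z^i(t)\to1$. For $\lambda\ge0$ we obtain
$$
{\bf E}_xe^{-\lambda|X_t|^2/4t}=\sum_ih_i(x)\frac{Z^i(t/(1+\lambda))}{Z^i(t)}+o(1)\to\sum_ih_i(x)(1+\lambda)^{-d_i/2}.
$$
The limit is the Laplace transform of the stated mixture. \qed

\section{Proof of Theorem~\ref{T2}}
The delicate case is $d=2$, $b\in\{0,1\}$, which we assume in the next three lemmas. Let $u=P_t\psi$ be a test solution, take $(d_*,b_*)=(2,b)$, and put
$$
w:=u/G,\qquad F:=\int w^2G,\qquad D:=D(w).
$$
Let $E_t$ be the union of $Q_0$, the charts with $d_\alpha<2$, and the parts $\{|\xi|\le\sigma/4\}$ of the charts with $d_\alpha=2$.

\begin{lemma}\label{thin}
There is $\epsilon>0$ such that $\int_{E_t}w^2\tilde G\lesssim t^{-\epsilon}$.
\end{lemma}
\pf{} As in the proof of \eqref{err}, the set $E':=E_t\cap\{\rho\le\sigma\sqrt t\}$ has measure $O(t^{1-4\nu})$ for some $\nu>0$. Let $\bar u$ be the average of $u$ over the time interval $[t,t+t^{1-\nu}]$. The spectral theorem and \eqref{beta} give $\|u(t)-\bar u\|_2\lesssim\sigma t^{-1/2-\nu}$.

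By the strong Markov property, the supremum of $\int_0^{2t}u(\cdot,\tau)\,d\tau$ over $M$ equals its supremum over ${\rm supp}\,\psi$. There the local Harnack inequality gives $u(\cdot,\tau)\lesssim\beta(\tau+1)$ for $\tau\ge1$. So $\bar u\lesssim\sigma^3t^{\nu-1}$ on $M$, and
$$
\|u(t)\|_{L^2(E')}\lesssim\sigma^3t^{-1/2-\nu}.
$$
By \eqref{gauss} and \eqref{beta}, $\int u^2e^{\rho^2/3t}\lesssim\sigma^2/t$. Hence the last display also holds with $E_t$ in place of $E'$. H\"older's inequality now gives
$$
\int_{E_t}w^2\tilde G\lesssim\theta^{-1}\Big(\int_{E_t}u^2\Big)^{1/8}\Big(\int u^2e^{\rho^2/3t}\Big)^{7/8}\lesssim\sigma^Ct^{-\nu/4},
$$
which proves the lemma. \qed

Let $\Lambda$ be the sum of $\int\chi_\alpha w^2G$ over the charts with $d_\alpha=2$ and $b_\alpha<b$. In the following Hardy type inequality it matters that the constant is less than $2$.

\begin{lemma}\label{hardy}
For large $t$ we have $\Lambda\le\frac32\sigma D+CF/\sigma$.
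\end{lemma}
\pf{} We may assume $b=1$. Put $E:=\int|\nabla w|^2g=\sigma D$. Let $(d_\alpha,b_\alpha)=(2,0)$. Then $\xi$ is a scalar, and $\int\chi_\alpha g=(2c_\alpha+o(1))t$ by \eqref{mu}.

Fix $\epsilon>0$. Choose $R_1$ so that $\one_{\{|\eta|<R_1\}}\omega_\alpha\,d\gamma\,dz$ has mass at least $c_\alpha/(1+\epsilon)$. Let $m(\xi)$ be the mean of $w$ with respect to this measure. If $R_2$ is large, then on $\{R_2<\xi<\sigma/2-R_2,\ |\eta|<R_1\}$ we have
$$
g\ge(1+\epsilon)^{-1},\qquad|\partial_\xi|^2\le(1+\epsilon)\rho^2,\qquad\omega_\alpha\le(\chi_\alpha+\epsilon)\omega .
$$
Hence
$$
c_\alpha\int_{R_2}^{\sigma/2-R_2}m'(\xi)^2\,d\xi\le(1+\epsilon)^3\int(\chi_\alpha+\epsilon)|\nabla w|^2g .
$$
The average of $m$ over the first unit interval is $\int\psi w+O(E^{1/2})$, by the Poincar\'e inequality on a bounded domain. Its average over the last unit interval is $\av w_{\alpha,t}+O(E^{1/2})$, by \eqref{P}. Therefore
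\begin{equation}\label{light}
c_\alpha\av w_{\alpha,t}^2\le(1+\epsilon)^4\,\frac\sigma2\int(\chi_\alpha+\epsilon)|\nabla w|^2g+C_\epsilon\Big(E+\Big(\int\psi w\Big)^2\Big).
\end{equation}

Repeat the argument in a top chart $Q_{\alpha'}$, without tracking constants, taking for $m(\tau)$ the mean of $w$ over $\{|\xi|=\tau,\ |\eta|<R_1\}$. The segment $\{|\xi|=\tau\}$ has length proportional to $\tau$, so $\int\tau\,m'(\tau)^2d\tau\lesssim E$. It follows that
$$
\Big(\int\psi w\Big)^2\lesssim\av w_{\alpha',t}^2+E\log\sigma\lesssim F+E\log\sigma .
$$
Finally \eqref{P} gives $\int\chi_\alpha w^2g\le(1+\epsilon)\av w_{\alpha,t}^2\int\chi_\alpha g+C_\epsilon tE$. Multiply by $\theta=1/(t\sigma)$, insert \eqref{light} and sum over $\alpha$. We get
$$
\Lambda\le\big((1+\epsilon)^6(1+K\epsilon)\sigma+C_\epsilon\log\sigma\big)D+C_\epsilon F/\sigma .
$$
A small $\epsilon$ gives the assertion. \qed

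\begin{lemma}\label{two}
We have $Z(t)\beta(t)\to1$.
\end{lemma}
\pf{} By \eqref{diff}, $tF'=-2D-\frac12\sum B_\alpha(w^2)$. If $\alpha=0$ or $d_\alpha<2$, use \eqref{triv} and Lemma~\ref{thin}. If $d_\alpha=2$, use \eqref{id} with $S=J$ to get
$$
B_\alpha(w^2)\ge\frac{2(b_\alpha-b)}\sigma\int\chi_\alpha w^2G-\lambda D-C_\lambda\int_{Q'_\alpha}e_\alpha w^2\tilde G .
$$
Outside $E_t$ write $w=\av w_{\alpha,t}+(w-\av w_{\alpha,t})$. By \eqref{P}, \eqref{err} and Lemma~\ref{thin}, the last integral is $O(D/\sigma+F/\sigma^2+t^{-\epsilon})$. With small $\lambda$ and Lemma~\ref{hardy}, we obtain for large $t$
$$
\frac{dF}{d\sigma}\le-\frac74D+\frac\Lambda\sigma+C\frac{1+F}{\sigma^2}\le-\frac14D+C\frac{1+F}{\sigma^2}.
$$
So $F$ has a finite limit and $\int^\infty D\,d\sigma<\infty$.

Take a sequence along which $\sigma D\to0$. Along it $\Lambda\to0$, and $\int_{Q_\alpha}|w-\av w_{\alpha,t}|^2G\to0$ by \eqref{P}. The diffusion is recurrent by the volume test recalled below, so $\ell=1$. Theorem~\ref{T1} then gives $\av w_{\alpha,t}=(\theta Z)^{-1}+o(1)$ in every top chart. With Lemma~\ref{thin} we conclude that $\lim F=\lim(\theta Z)^{-1}$. Therefore
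$$
Z\|u-g/Z\|_2^2\le Z\int(u-g/Z)^2g^{-1}=\theta ZF-1\to0 .
$$
Hence $\beta(2t)=\|u(t)\|_2^2\sim Z(t/2)/Z(t)^2\sim1/Z(2t)$. \qed

\pf{ of Theorem~\ref{T2}} If $(d,b)\le(2,1)$ lexicographically, geodesic balls of large radius $R$ have measure $O(R^2\log R)$ by \eqref{vol}. The volume test $\int^\infty R\,dR/\mu(B_R)=\infty$ implies recurrence \cite[Chapter~11]{G1}. Otherwise, in a top chart,
$$
\int|\nabla\phi|^2\gtrsim\int_{\{|\eta|<1\}}|\nabla_\xi\phi|^2e^{(d-2)|\xi|}\,d\xi\,d\eta\,dz,\qquad\phi\in C_0^\infty(M).
$$
The reflecting diffusion on $(0,\infty)^{b+1}$ with weight $e^{(d-2)|\xi|}$ is transient when $d>2$, and when $d=2$ and $b+1\ge3$. So the right side dominates a multiple of the integral of $\phi^2$ over a fixed open set, and $L$ is subcritical.

Let $L$ be critical, so that $\ell=1$. We claim that $Z\beta\to1$ for every test solution. This is \eqref{zero} if $d=0$ and Lemma~\ref{two} if $d=2$. Let $0<d<2$, let $Q_\alpha$ be a top chart and fix $\epsilon\in(0,1)$. Lemma~\ref{res} and \eqref{beta} give
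$$
\limsup_{t\to\infty}Z(t)\,|\beta(t)-\av{u(t)}_{\alpha,\epsilon t}|\lesssim\lim_{t\to\infty}\Big(\frac{\epsilon Z(t)}{Z(\epsilon t)}\Big)^{1/2}=\epsilon^{(2-d)/4}.
$$
By Theorem~\ref{T1},
$$
Z(t)\av{u(t)}_{\alpha,\epsilon t}=\av{g_t}_{\alpha,\epsilon t}+o(1)=1+O(\epsilon)+o(1).
$$
Letting $\epsilon\to0$ proves the claim.

By polarization, $Z(t)\int\psi_1P_t\psi_2\to\int\psi_1\int\psi_2$ for all $\psi_1,\psi_2\in C_0^\infty(M)$. The kernel of $P_t$ with respect to $\mu$ is $p(x,y,t)/(U(x)U(y))$. By the local Harnack inequality and interior estimates, its product with $Z(t)$ is locally bounded and equicontinuous in $(x,y)$ for large $t$. It therefore converges locally uniformly to $1$. \qed

\end{document}
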